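\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\des}{\operatorname{des}}

\title{Talagrand's Convolution Bound for Tensor Powers of\\ Markov Kernels with Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu, Guo, and Fang proved Talagrand's convolution conjecture, and Marsh extended it to tensor powers of finite stochastic matrices with strictly positive entries. We show that the phenomenon does not depend on strict positivity. Let $K$ be an irreducible Markov kernel on a finite set, with stationary distribution $\pi$, of the form $K=BB^*$ for a stochastic matrix $B$. Then for all $N\geq1$, $f\geq0$, and $\eta>1$,
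\[
\pi^{\otimes N}\left(K^{\otimes N}f>\eta\int f\,d\pi^{\otimes N}\right)\leq\frac{C_K}{\eta\sqrt{\log\eta}}.
\]
In particular, the bound holds after one step of any lazy reversible chain and after two steps of any aperiodic reversible chain. Both thresholds are optimal. For an arbitrary finite kernel we identify the exact obstruction at levels $\eta$ exponential in $N$: Markov's inequality improves by a factor tending to zero if and only if the kernel maps no nonnegative function to a nonconstant indicator.
\end{abstract}

\section{Introduction}

Let $K$ be a stochastic matrix whose rows and columns are indexed by finite sets $G_0$ and $G_1$. Let $\pi$ be a fully supported probability measure on $G_0$, and assume that $\pi':=\pi K$ is fully supported on $G_1$. Put $G:=G_0^N$ and $\mu:=\pi^{\otimes N}$. By Markov's inequality, the quantity
\[
\Theta_N(\eta):=\sup\left\{\eta\,\mu\left(K^{\otimes N}f>\eta\right)\ :\ f\geq0,\ \int f\,d\pi'^{\otimes N}=1\right\}
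\]
is at most $1$. We say that $K$ \emph{satisfies Talagrand's bound} if there is a constant $C$, depending only on $K$ and $\pi$, such that
\begin{equation}\label{eq:tal}
\Theta_N(\eta)\leq\frac{C}{\sqrt{\log\eta}}\qquad\text{for all }N\geq1\text{ and }\eta>1.
\end{equation}
Unless all rows of $K$ coincide, no faster decay is possible (Lemma~\ref{lem:sharp}).

Talagrand~\cite{Tal} conjectured \eqref{eq:tal} for the noise operator on $\{-1,1\}$. The Gaussian analogue was proved by Eldan and Lee~\cite{EL} and Lehec~\cite{Leh}. The conjecture itself was settled by Lu, Guo, and Fang~\cite{LGF}, following Chen~\cite{Chen} and Xiang and Zhang~\cite{XZ}, and Shaposhnikov~\cite{Sha} gave a martingale proof. Marsh~\cite{Marsh} then obtained \eqref{eq:tal} for every irreducible continuous-time chain on a finite set, and observed that his argument covers every strictly positive kernel.

One step of a discrete-time chain is usually not strictly positive, and zeros can destroy the bound. Call $K$ \emph{flat} if $KF=\one_S$ for some $F\geq0$ and some $S$ with $\emptyset\neq S\neq G_0$. In that case $F^{\otimes N}$ shows that
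\begin{equation}\label{eq:flat}
\Theta_N(\eta)\to1\qquad\text{as }\eta\uparrow\pi(S)^{-N}.
\end{equation}
For example, the kernel $KF(x)=\frac12F(x)+\frac12F(x+1)$ on $\mathbb Z/3\mathbb Z$ is flat, although it is irreducible and aperiodic.

In this paper we prove Talagrand's bound for large classes of kernels with zeros. For a stochastic matrix $B$ with rows indexed by $G_0$ and no zero column, write $B^*(z,x):=\pi(x)B(x,z)/(\pi B)(z)$ for its adjoint. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $K$ be an irreducible Markov kernel on $G_0$ with stationary distribution $\pi$. Suppose that either
\begin{enumerate}
\item[(i)] $K=BB^*$ for some finite stochastic matrix $B$, or
\item[(ii)] $K(x,x)>3/4$ for every $x\in G_0$.
\end{enumerate}
Then $K$ satisfies Talagrand's bound.
\end{theorem}

Case (i) includes one step of any irreducible heat-bath Glauber dynamics, Swendsen--Wang dynamics, or up-down walk. Case (ii) does not require reversibility.

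\begin{corollary}\label{cor:main}
Talagrand's bound holds for
\begin{enumerate}
\item[(a)] every irreducible reversible $K$ with $K(x,x)\geq1/2$ for all $x$;
\item[(b)] $K^m$, for every irreducible aperiodic reversible $K$ and every $m\geq2$;
\item[(c)] every strictly positive kernel.
\end{enumerate}
The number $1/2$ in (a) cannot be lowered, and (b) is false for $m=1$.
\end{corollary}

Part (c) is the theorem of~\cite{Marsh} and contains that of~\cite{LGF}; our proof uses neither. For arbitrary kernels we show that, at exponentially high levels, flatness is the only obstruction.

\begin{theorem}\label{thm:exp}
A finite kernel $K$ is not flat if and only if, for every $\alpha>0$,
\[
\lim_{N\to\infty}\ \sup_{\eta\geq e^{\alpha N}}\Theta_N(\eta)=0.
\]
\end{theorem}

When $f$ lives on the Boolean cube, the same criterion characterizes the full bound.

\begin{theorem}\label{thm:two}
If $|G_1|=2$, then $K$ satisfies Talagrand's bound if and only if it is not flat.
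\end{theorem}

We do not prove the dimension-free bound \eqref{eq:tal} for every non-flat kernel. That question remains open.

As in~\cite{EL} and its successors, we perturb the noise in an adapted way. As in~\cite{XZ,LGF,Marsh}, we estimate the cost of the perturbation after conditioning on the noiseless input. The difficulty created by zeros is that the perturbation must stay inside the support of the noise, and this support depends on the unknown input. The perturbations that remain available can move mass across a level set of $K^{\otimes N}f$ in the wrong direction. We therefore replace the level set by a concave cutoff, and absorb the errors with a second perturbation whose effect has a definite sign. For $K=BB^*$ the sign comes from two applications of Jensen's inequality, in the spirit of Miclo's entropy estimates for finite chains~\cite{Mic}. Theorem~\ref{thm:exp} needs a different argument, an entropy pigeonhole related to the pinning lemma~\cite{Mon,RT}.

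\section{Main proof}\label{sec:main}

We assume $|G_0|>1$, since otherwise there is nothing to prove. The letters $c,C$ denote positive constants that depend only on $K$, $\pi$, and the matrix $B$ when there is one. We write $\pi_*:=\min\pi$ and $\osc u:=\max u-\min u$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\pi)$. The point $x^{i\to a}$ is obtained from $x\in G$ by setting coordinate $i$ to $a$. An object indexed by $i$ is \emph{predictable} if it depends only on $x_{<i}:=(x_1,\ldots,x_{i-1})$.

Fix $f\geq0$ with $\int f\,d\pi'^{\otimes N}=1$, and set $g:=K^{\otimes N}f$. Let $(X,Y)$ have the law
\begin{equation}\label{eq:joint}
\PP[X=x,\,Y=y]=\mu(x)f(y)\prod_{i=1}^NK(x_i,y_i).
\end{equation}
Then $X$ has law $\nu:=g\mu$. Given $Y$, the coordinates $X_i$ are independent with laws $K^*(Y_i,\cdot)$. For $x\in G$ and $i\leq N$, define a nonnegative function on $G_1$ by
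\[
F_{i,x}(b):=\sum_{y:\,y_i=b}f(y)\prod_{j\neq i}K(x_j,y_j),\qquad\text{so that}\qquad g(x^{i\to a})=KF_{i,x}(a).
\]
A real matrix $Z$ on $G_0\times G_1$ is \emph{admissible} if $Z(a,b)=0$ whenever $K(a,b)=0$, and $\sum_a\pi(a)Z(a,b)=0$ for every $b$. Admissible matrices form a vector space. They are the infinitesimal changes of the noise that preserve its support.

The proof rests on three lemmas, proved in Sections~\ref{sec:score}, \ref{sec:line}, and~\ref{sec:entropy}.

\begin{lemma}[Score bound]\label{lem:score}
Let $\mathcal Z$ be a finite set of admissible matrices and let $\varphi:G\to[0,1]$. Let $Z_i\in\mathcal Z$ and $b_i\in\mathbb R$ be predictable, with $\sum_ib_i^2\leq2L$ everywhere. Then
\[
\sum_{i=1}^N\int_Gb_i\left\langle\varphi(x^{i\to\cdot}),\,Z_iF_{i,x}\right\rangle d\mu(x)\leq C_{\mathcal Z}\sqrt L,
\]
where $C_{\mathcal Z}$ depends only on $\mathcal Z$ and $K$.
\end{lemma}

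For $\eta>1$ and $v\geq0$, define
\[
\psi(v):=1-\left(1+\frac v\eta\right)^{-1/2},\qquad\Psi(v):=\int_0^vs\,\psi'(s)\,ds.
\]
The function $\psi$ is increasing and concave, with values in $[0,1]$. From $\psi'(v)=\frac1{2\eta}(1+v/\eta)^{-3/2}$ we get
\begin{equation}\label{eq:Psi}
\Psi(v)\leq\min\left\{v,\frac{v^2}{4\eta}\right\}\quad(v\geq0),\qquad\Psi(v)\geq\frac{v^2}{12\eta}\quad(0\leq v\leq\eta).
\end{equation}

\begin{lemma}[One-coordinate estimate]\label{lem:line}
Let $K$ be as in Theorem~\ref{thm:main}. For all $a,a'\in G_0$ there is an admissible matrix $Z_{a,a'}$, independent of $\eta$, such that for every $F\geq0$, with $u:=KF$,
\[
\Psi(u(a))-\Psi(u(a'))\leq\left\langle\psi(u),\,Z_{a,a'}F\right\rangle.
\]
\end{lemma}

\begin{lemma}[Stopped entropy bound]\label{lem:entropy}
Let $L\geq\max\{20,\pi_*^{-2}\}$. Let $\lambda=w\mu$ be a probability measure on $G$ with $\lambda(w\geq e^L)\geq3/4$. Let $r_i$ be the density with respect to $\pi$ of the conditional law of $x_i$ given $x_{<i}$ under $\lambda$, with $r_i:=1$ where this law is undefined. Put
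\[
d_i:=\osc r_i,\qquad b_i:=d_i\,\one\Big\{\sum_{j<i}d_j^2<L\Big\}.
\]
Then $\sum_ib_i^2\leq2L$ everywhere, and $\E_\lambda\sum_ib_i^2\geq L/5$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Theta_N\leq1$, we may assume that $\eta$ exceeds a large constant. Put $m:=\int\Psi(g)\,d\mu$. By \eqref{eq:Psi}, $m\leq1$ and $\eta\,\mu(g>\eta)\leq12m$. It therefore suffices to show $m\leq C/\sqrt{\log\eta}$, and we may assume $m\geq\eta^{-1/4}$.

Let $w:=\Psi(g)/m$, $\lambda:=w\mu$, and $L:=\frac13\log\eta$. By \eqref{eq:Psi},
\[
\lambda\left(g\leq\eta^{3/4}\right)\leq\frac{\eta^{3/4}}{4\eta m}\int g\,d\mu\leq\frac14.
\]
Where $g>\eta^{3/4}$, we have $w\geq\eta^{1/2}/12\geq e^L$. Thus Lemma~\ref{lem:entropy} applies. Choose predictable points $a_i$ and $a_i'$ at which $r_i$ attains its maximum and minimum. The conditional expectation of $w$ under $\mu$, given $x_{<i}$ and $x_i=a$, equals $\E_\mu[w\mid x_{<i}]\,r_i(a)$. Hence
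\[
\sum_i\int b_i\left[\Psi(g(x^{i\to a_i}))-\Psi(g(x^{i\to a_i'}))\right]d\mu
=m\,\E_\lambda\sum_ib_id_i=m\,\E_\lambda\sum_ib_i^2\geq\frac{mL}5.
\]
On the other hand, $b_i\geq0$. So Lemma~\ref{lem:line}, followed by Lemma~\ref{lem:score} with $\varphi=\psi(g)$, bounds the left side by
\[
\sum_i\int b_i\left\langle\psi(g(x^{i\to\cdot})),\,Z_{a_i,a_i'}F_{i,x}\right\rangle d\mu\leq C\sqrt L.
\]
Therefore $m\leq C/\sqrt L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $K$ satisfies Talagrand's bound, then so does $KR$ for every stochastic matrix $R$. Indeed, $R^{\otimes N}$ preserves nonnegativity and integrals.

(a) Write $K=(I+P)/2$, where $P$ is a reversible Markov kernel. Let the columns of $B$ be indexed by the sets $\{x,y\}$ with $P(x,y)>0$, singletons included, and put $B(x,\{x,y\}):=P(x,y)$. By reversibility, $B^*(\{x,y\},\cdot)$ is uniform on $\{x,y\}$. Hence $K=BB^*$.

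(b) The kernel $K^2=KK^*$ is irreducible because $K$ is aperiodic, and $K^m=K^2K^{m-2}$.

(c) We use the factorization from~\cite{Marsh}. For small $\epsilon\in(0,1/2]$, the matrix $R(x,y):=(K(x,y)-\epsilon\pi'(y))/(1-\epsilon)$ is stochastic. Then $K=((1-\epsilon)I+\epsilon\Pi)R$, where $\Pi(x,\cdot):=\pi$, and the first factor satisfies (a).

For optimality, let $1/2<p<1$. On $\{1,2,3\}$ define $P$ by $P(1,2)=P(3,2)=1$, $P(2,1)=(1-p)/p$, and $P(2,3)=(2p-1)/p$. The birth-and-death chain $K=(1-p)I+pP$ is irreducible, aperiodic, and reversible, with $K(x,x)=1-p$. It is flat, since $K\one_{\{1\}}=(1-p)\one_{\{1,2\}}$. By \eqref{eq:flat}, it violates \eqref{eq:tal}.
\end{proof}

\begin{remark}
The flat kernel on $\mathbb Z/3\mathbb Z$ from the introduction shows that reversibility cannot be dropped from Corollary~\ref{cor:main}(a).
\end{remark}

\section{Score bound}\label{sec:score}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
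Put $s_i:=Z_i(X_i,Y_i)/K(X_i,Y_i)$. Since $Z_i$ vanishes wherever $K$ does, \eqref{eq:joint} shows that the sum in the lemma equals
\[
\E\Big[\varphi(X)\sum_{i=1}^Nb_is_i\Big].
\]
By conditional independence and admissibility,
\[
\E[s_i\mid Y,X_{<i}]=\frac1{\pi'(Y_i)}\sum_{a\in G_0}\pi(a)Z_i(a,Y_i)=0.
\]
Thus the terms $b_is_i$ are martingale differences. Moreover $|s_i|\leq s_*$, where $s_*$ is the largest value of $|Z(a,b)|/K(a,b)$ over $Z\in\mathcal Z$ and $K(a,b)>0$. So $\E(\sum_ib_is_i)^2\leq2Ls_*^2$, and Cauchy--Schwarz gives the claim.
\end{proof}

\section{One-coordinate estimate}\label{sec:line}

We treat both cases of Theorem~\ref{thm:main} by writing $K=BD$. In case (i) we take $D=B^*$. In case (ii) we take $B=K$ and $D=I$. Write $a\sim z$ if $B(a,z)>0$. In both cases irreducibility implies that this bipartite graph is connected. For $F\geq0$, set
\[
H:=DF,\qquad u:=BH=KF,\qquad M:=\max H,\qquad\sigma:=\max_{a\sim z}|H(z)-u(a)|.
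\]
We first find a perturbation whose effect has a definite sign.

\begin{lemma}\label{lem:sign}
There is an admissible matrix $Z_0$ such that, for all $F\geq0$ and $\eta>1$,
\[
\langle\psi(u),Z_0F\rangle\geq c\,\sigma^2\psi'(M).
\]
\end{lemma}

\begin{proof}
\emph{Case (i).} Take $Z_0:=I-K$. It is admissible because $\pi K=\pi$ and $BB^*$ has a positive diagonal. Let $\chi(v):=v\psi(v)$. Since $\psi$ is concave, $\psi(u)\geq B\psi(H)$ pointwise. Using $F\geq0$ and $B^*F=H$, we get
\[
\langle\psi(u),F\rangle\geq\langle B\psi(H),F\rangle=\sum_z(\pi B)(z)\,\chi(H(z)).
\]
Since $v\psi''(v)\geq-\frac32\psi'(v)$, we have $\chi''=2\psi'+v\psi''\geq\frac12\psi'(M)$ on $[0,M]$. Therefore
\begin{align*}
\langle\psi(u),F-u\rangle&\geq\sum_a\pi(a)\Big[\sum_zB(a,z)\chi(H(z))-\chi(u(a))\Big]\\
&\geq\frac{\psi'(M)}4\sum_{a,z}\pi(a)B(a,z)\big(H(z)-u(a)\big)^2\geq c\,\sigma^2\psi'(M).
\end{align*}

\emph{Case (ii).} Write $K=(1-p)I+pP$, where $0<p<1/4$ and $P$ is an irreducible Markov kernel with stationary distribution $\pi$. Then $Z_0:=I-P$ is admissible. Let $\Phi$ be a primitive of $\psi$. For $s,t\in[0,M]$, direct integration gives
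\[
\Phi(s)-\Phi(t)=(s-t)\psi(v_0),\qquad\text{where}\quad\sqrt{\eta+v_0}=\tfrac12\left(\sqrt{\eta+s}+\sqrt{\eta+t}\right).
\]
The point $v_0$ lies between one quarter and one half of the way from $\min\{s,t\}$ to $\max\{s,t\}$. In particular, it lies at least a quarter of the way from $s$ to $t$. Since $\psi'\geq\psi'(M)$ on $[0,M]$,
\[
(s-t)\,\psi\big((1-p)s+pt\big)\geq\Phi(s)-\Phi(t)+\left(\tfrac14-p\right)(s-t)^2\psi'(M).
\]
Apply this with $s=F(a)$ and $t=PF(a)$, and average over $a\sim\pi$. Convexity of $\Phi$ gives $\int\Phi(F)\,d\pi\geq\int\Phi(PF)\,d\pi$. Hence
\[
\langle\psi(u),Z_0F\rangle\geq\left(\tfrac14-p\right)\psi'(M)\,\|F-PF\|_{L^2(\pi)}^2.
\]
By irreducibility, $\|F-PF\|_{L^2(\pi)}\geq c\osc F\geq c\,\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
Suppose first that $a\sim z$ and $a'\sim z$ for some $z$. Define the matrix $Z$ by
\[
ZF:=(DF)(z)\left(\frac{\one_{\{a\}}}{\pi(a)}-\frac{\one_{\{a'\}}}{\pi(a')}\right).
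\]
It is admissible, because $K(a,b)\geq B(a,z)D(z,b)$ and likewise for $a'$. By the definition of $\Psi$,
\[
\mathcal E:=\Psi(u(a))-\Psi(u(a'))-\langle\psi(u),ZF\rangle=\int_{u(a')}^{u(a)}\big(v-H(z)\big)\psi'(v)\,dv.
\]
We claim that $|\mathcal E|\leq C\sigma^2\psi'(M)$. We will use that $v^{3/2}\psi'(v)$ is increasing.

Suppose that $\sigma\leq M/(4|G_0|)$. Every point of $G_0$ is joined to a maximizer of $H$ by a path with at most $2|G_0|$ edges, so $u\geq M/2$ everywhere. On the interval of integration, $\psi'(v)\leq3\psi'(M)$ and $|v-H(z)|\leq\sigma$. This interval has length at most $2\sigma$, and the claim follows.

Suppose instead that $\sigma>M/(4|G_0|)$. We have $H(z)\leq u(a)/B(a,z)$, and likewise for $a'$. So $|v-H(z)|\leq Cv$ on the interval of integration, and
\[
|\mathcal E|\leq C\int_0^Mv\psi'(v)\,dv\leq CM^{3/2}\psi'(M)\int_0^Mv^{-1/2}\,dv\leq C\sigma^2\psi'(M).
\]

By the claim and Lemma~\ref{lem:sign}, the matrix $Z_{a,a'}:=Z+CZ_0$ has the required property. For general $a$ and $a'$, add these matrices along a path from $a$ to $a'$.
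\end{proof}

\section{Stopped entropy bound}\label{sec:entropy}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
The first assertion follows from $d_i^2\leq\pi_*^{-2}\leq L$. Let $\tau$ be the largest $i\leq N$ with $\sum_{j<i}d_j^2<L$. Then $\tau$ is a stopping time and $\sum_ib_i^2=\sum_{i\leq\tau}d_i^2$. If $\lambda(\tau<N)\geq1/2$, then $\E_\lambda\sum_ib_i^2\geq L/2$, and we are done.

Otherwise, consider the $\mu$-martingale $w_i:=\E_\mu[w\mid x_{\leq i}]=\prod_{j\leq i}r_j(x_j)$. With $\lambda$-probability at least $1/4$ we have $w_\tau=w\geq e^L$. Also $\E_\lambda(\log w_\tau)_-=\int w_\tau(\log w_\tau)_-\,d\mu\leq1$. Hence $\E_\lambda\log w_\tau\geq L/4-1\geq L/5$. On the other hand, $\int r_i\log r_i\,d\pi\leq\int(r_i-1)^2\,d\pi\leq d_i^2$, and the event $\{i\leq\tau\}$ is predictable. Therefore
\[
\E_\lambda\log w_\tau=\E_\lambda\sum_{i\leq\tau}\int r_i\log r_i\,d\pi\leq\E_\lambda\sum_ib_i^2.\qedhere
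\]
\end{proof}

\section{Kernels with nested supports}\label{sec:nested}

In this section we prove Theorem~\ref{thm:two}, as a special case of a more general criterion. Write $a\to a'$ if $K(a,b)>0$ implies $K(a',b)>0$ for every $b\in G_1$. For $u:G_0\to\mathbb R$, put
\[
\des(u):=\max_{a\to a'}\big(u(a)-u(a')\big)\geq0.
\]

\begin{lemma}\label{lem:descent}
If $\des(u)>0$ for every nonconstant $u$ in the range of $K$, then $K$ satisfies Talagrand's bound.
\end{lemma}

\begin{proof}
By homogeneity and compactness, $\des(u)\geq c\osc u$ on the range of $K$. For $a\to a'$, the matrix defined by
\[
Z_{a,a'}F:=(KF)(a)\left(\frac{\one_{\{a\}}}{\pi(a)}-\frac{\one_{\{a'\}}}{\pi(a')}\right)
\]
is admissible. With $u=KF$ and $\varphi=\one_{\{u>\eta\}}$, checking the two possible signs of $\varphi(a)-\varphi(a')$ gives
\begin{equation}\label{eq:kato}
\eta\big(\varphi(a)-\varphi(a')\big)\leq u(a)\big(\varphi(a)-\varphi(a')\big)=\langle\varphi,Z_{a,a'}F\rangle.
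\end{equation}

Let $A:=\{g>\eta\}$, $\theta:=\eta\mu(A)$, and $L:=\log\eta$. We may assume that $L$ is large and that $\theta\geq1/L$. Apply Lemma~\ref{lem:entropy} to $\lambda:=\mu(\cdot\mid A)$, whose density on $A$ is at least $\eta$. Choose predictable pairs $a_i\to a_i'$ attaining $\des(r_i)$. By \eqref{eq:kato} and Lemma~\ref{lem:score},
\begin{equation}\label{eq:desflux}
\theta\,\E_\lambda\sum_ib_i\des(r_i)=\eta\sum_i\int b_i\left[\one_A(x^{i\to a_i})-\one_A(x^{i\to a_i'})\right]d\mu\leq C\sqrt L.
\end{equation}

Let $q_i$ be the conditional density of $x_i$ given $x_{<i}$ under $\nu$. It lies in the range of $K$. Hence $\des(r_i)\geq c\,d_i-C\|r_i-q_i\|_\infty$, and so
\[
b_i\des(r_i)\geq c\,b_i^2-C\|r_i-q_i\|_\infty^2.
\]
Since $d\lambda/d\nu\leq1/\theta\leq L$, Pinsker's inequality and the chain rule for relative entropy give $\E_\lambda\sum_i\|r_i-q_i\|_\infty^2\leq C\log L$. The left side of \eqref{eq:desflux} is thus at least $\theta(cL-C\log L)$, and $\theta\leq C/\sqrt L$ follows.
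\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
A flat kernel violates \eqref{eq:tal} by \eqref{eq:flat}. Suppose that $K$ is not flat. Let $G_1=\{0,1\}$ and $\kappa(a):=K(a,1)$. The range of $K$ consists of the affine functions of $\kappa$, and $a\to a'$ whenever $0<\kappa(a')<1$.

If $\kappa$ is constant, Lemma~\ref{lem:descent} applies trivially. If $\kappa$ took exactly two values, one of them being $0$ or $1$, then $\kappa$ or $1-\kappa$ would be a multiple of a nonconstant indicator, and $K$ would be flat. So $\kappa$ takes either two values in $(0,1)$, or at least three values. In both cases some value in $(0,1)$ has a larger value above it, and some value in $(0,1)$ has a smaller value below it. Hence $\des(u)>0$ for every nonconstant affine function $u$ of $\kappa$, and Lemma~\ref{lem:descent} applies.
\end{proof}

\begin{remark}
Lemma~\ref{lem:descent} also covers random restrictions of any finite product space. Take $G_0=G_1\cup\{*\}$, with $K(a,\cdot)=\delta_a$ for $a\in G_1$ and $K(*,\cdot)=\pi'$. Then $a\to*$ for every $a$, and $KF(*)<\max F$ when $F$ is nonconstant. So Talagrand's bound holds for the conditional expectation of $f$ given a random set that contains each coordinate independently with a fixed probability in $(0,1)$.
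\end{remark}

\section{Exponentially high levels}\label{sec:exp}

In this section we prove Theorem~\ref{thm:exp}. One implication is \eqref{eq:flat}. For the other, we fix a non-flat $K$ and $\alpha>0$, and allow constants to depend on $\alpha$. The idea is that, on a suitable random set of coordinates, $\log g$ is close to a sum of independent terms.

We use two standard inequalities for independent random variables $\xi_1,\ldots,\xi_n$.
\begin{itemize}
\item Efron--Stein~\cite[Theorem 3.1]{BLM}: if $\Delta$ and $\Delta_i$ are functions of $\xi_1,\ldots,\xi_n$, and $\Delta_i$ does not depend on $\xi_i$, then $\operatorname{Var}\Delta\leq\sum_i\E(\Delta-\Delta_i)^2$.
\item Kolmogorov--Rogozin~\cite{Rog}: suppose that at least $k$ of the $\xi_i$ satisfy $\sup_t\PP[t\leq\xi_i\leq t+s]\leq1-\beta$. Then for $s'\geq s$ we have $\sup_t\PP[t\leq\sum_i\xi_i\leq t+s']\leq C_0s'/(s\sqrt{\beta k})$, where $C_0$ is an absolute constant.
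\end{itemize}
For $b\in G_1$, let $S_b:=\{a:K(a,b)>0\}$. Non-flatness enters only through the following lemma, which is proved in Section~\ref{sec:add}.

\begin{lemma}\label{lem:sep}
There is $c_0\in(0,1)$ with the following property. Let $q$ be a probability density with respect to $\pi$, and define
\[
T_q:=\left\{b\in G_1:\ \max_{S_b}q\leq(1+c_0)\min_{S_b}q\right\}.
\]
If $\|q-1\|_\infty\geq\alpha/8$, then there is $\xi:G_0\to[-1,1]$ such that $K^*\xi(b)\geq\langle q,\xi\rangle+c_0$ for all $b\in T_q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
For $I\subseteq\{1,\ldots,N\}$, let $h_I$ be the logarithm of the density of $X_I$ with respect to $\pi^{\otimes I}$, evaluated at $X_I$. Put $h:=\log g(X)$. Then
\[
\eta\,\mu(g>\eta)\leq\sum_{k\geq0}e^{-k}\,\PP[|h-\log\eta-k|\leq1].
\]
So it suffices to prove the following for every small $\delta>0$. If $N\geq N_0(\delta)$, $\ell\geq\alpha N$, and $\mathcal B:=\{|h-\ell|\leq1\}$, then $\PP[\mathcal B]\leq C\delta^{1/8}$. We repeatedly use that a random variable $\zeta$ with $\E e^{-\zeta}\leq1$ satisfies $\E\zeta_-\leq1$.

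\medskip\noindent\emph{Step 1: choice of scales.}
Let $E(m)$ be the conditional entropy of one coordinate of $X$ given all other coordinates except $m$ of them, averaged over all choices of these $m+1$ coordinates. It is nondecreasing in $m$ and lies in $[0,\log|G_0|]$. Define
\[
j_1:=\lceil1/\delta\rceil,\qquad L_t:=\lceil j_t/\delta\rceil^2,\qquad j_{t+1}:=j_t+L_t\lceil L_t/\delta\rceil.
\]
For some $t\leq\lceil1/\delta\rceil$ we have $E(j_{t+1})-E(j_t)\leq C\delta$. Put $j:=j_t$ and $L:=L_t$. Splitting $[j_t,j_{t+1}]$ into intervals of length $L$, we find $k\geq j$ with
\begin{equation}\label{eq:scales}
E(k)-E(j)\leq C\delta,\qquad E(k+L)-E(k)\leq C\delta/L.
\end{equation}
The numbers $j$, $k$, and $L$ are bounded in terms of $\delta$, and $j\leq\delta\sqrt L$.

Order the coordinates uniformly at random, independently of $(X,Y)$. All conditional laws below are also conditioned on this ordering. Let $S$ be the set of the first $L$ coordinates. Let $R_m$ be the complement of the $m$ coordinates that follow $S$, and put $T:=R_k\setminus S$. For $i\in S$, let $q_i$ be the density with respect to $\pi$ of the law of $X_i$ given $X_T$. Set
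\[
\Sigma:=\sum_{i\in S}\log q_i(X_i),\qquad\Xi:=h_{R_k}-h_T-\Sigma.
\]
The mean of $\Xi$ is the expected relative entropy of the law of $X_S$ given $X_T$ with respect to the product of its marginals. By the chain rule and \eqref{eq:scales},
\begin{equation}\label{eq:tc}
\E\,\Xi=\sum_{i=1}^L\big(E(k+L-1)-E(k+L-i)\big)\leq C\delta.
\end{equation}
Since $\E e^{-\Xi}\leq1$, we also have $\E|\Xi|\leq C$.

\medskip\noindent\emph{Step 2: approximation by a sum.}
Let $\mathcal G$ be generated by the ordering, $Y$, and $X_{S^c}$. Given $\mathcal G$, the $X_i$ with $i\in S$ are independent, while $h_T$ and the functions $q_i$ are fixed. With $\Delta:=h_{R_j}-h_{R_k}$,
\[
h=\Sigma+h_T+\Xi+\Delta+(h-h_{R_j}).
\]
The last term is the logarithm of a conditional density of $j$ coordinates, so $\E|h-h_{R_j}|\leq Cj$. For $i\in S$, put
\[
\zeta_i:=\log\frac{\nu(X_i\mid X_{R_j\setminus\{i\}})}{\nu(X_i\mid X_{R_k\setminus\{i\}})}.
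\]
Then $\Delta-\zeta_i=h_{R_j\setminus\{i\}}-h_{R_k\setminus\{i\}}$ does not depend on $X_i$.

Indexing $S$ by position in the ordering, we have $\E\zeta_i=E(k)-E(j)\leq C\delta$ and $\E e^{-\zeta_i}\leq1$. Since $e^{-\zeta}-1+\zeta\geq c\min\{\zeta^2,|\zeta|\}$, this gives $\E\min\{\zeta_i^2,|\zeta_i|\}\leq C\delta$. Moreover, $\PP[\zeta_i<-s]\leq e^{-s}$ and $\PP[\zeta_i>s]\leq|G_0|e^{-s}$, so $\E|\zeta_i|^3\leq C$. By Cauchy--Schwarz, $\E\zeta_i^2\leq C\sqrt\delta$. The Efron--Stein inequality now yields $\E\operatorname{Var}(\Delta\mid\mathcal G)\leq C\sqrt\delta\,L$. Altogether,
\begin{equation}\label{eq:approx}
h=\Sigma+\gamma+\varepsilon,\qquad\text{where }\gamma\text{ is }\mathcal G\text{-measurable and }\E|\varepsilon|\leq C\delta^{1/4}\sqrt L.
\end{equation}

\medskip\noindent\emph{Step 3: on $\mathcal B$, many of the $q_i$ are nonconstant.}
Let $n:=\lfloor(N-k)/L\rfloor$. Choose $l$ uniformly and independently from $\{0,\ldots,n-1\}$, and let $U\subseteq T$ be the set of the last $lL$ coordinates. Put $\iota:=h_{U\cup S}-h_U$, so that $\iota\leq CL$. Averaging over $l$ telescopes, and gives $\E[\iota\mid X]=n^{-1}\E[h_V\mid X]$, where $V$ is a uniformly random set of $nL$ coordinates. Also $h_V\geq h-C(k+L)$. So for large $N$ we have $\E[\iota\mid X]\geq3\alpha L/4$ on $\mathcal B$, and therefore
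\[
\PP[\mathcal B,\ \iota\geq\alpha L/2]\geq c\,\PP[\mathcal B].
\]
Next,
\[
\E\,e^{\iota-\Sigma-\Xi}=\E\,\frac{\nu(X_S\mid X_U)}{\nu(X_S\mid X_T)}\leq1.
\]
Together with $\E|\Xi|\leq C$, this shows that $\Sigma\geq\iota-\alpha L/4$ outside an event of probability $C/L$.

Let $\mathcal I:=\{i\in S:\|q_i-1\|_\infty\geq\alpha/8\}$. Since $\log q_i\leq\|q_i-1\|_\infty\leq\pi_*^{-1}$, the inequality $\Sigma\geq\alpha L/4$ forces $|\mathcal I|\geq c_1L$, where $c_1:=\alpha\pi_*/8$. Thus
\begin{equation}\label{eq:many}
c\,\PP[\mathcal B]\leq\PP[\mathcal B,\ |\mathcal I|\geq c_1L]+C/L.
\end{equation}

\medskip\noindent\emph{Step 4: many terms of $\Sigma$ fluctuate given $\mathcal G$.}
Let $n_*$ be the number of $i\in\mathcal I$ with $Y_i\notin T_{q_i}$. For $i\in\mathcal I$, let $\xi_i$ be the function that Lemma~\ref{lem:sep} assigns to $q_i$. We evaluate $W:=\sum_{i\in\mathcal I}\xi_i(X_i)$ in two ways.

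Conditioning on $\mathcal G$ and using Chebyshev's inequality, $W$ is within $L^{3/4}$ of $\sum_{i\in\mathcal I}K^*\xi_i(Y_i)$ outside an event of probability $L^{-1/2}$. Conditioning on $X_T$ and using \eqref{eq:tc} with the inequalities of Pinsker and Chebyshev, $W$ is within $L^{3/4}$ of $\sum_{i\in\mathcal I}\langle q_i,\xi_i\rangle$ outside an event of probability $L^{-1/2}+C\sqrt\delta$. When both estimates hold,
\[
c_0(|\mathcal I|-n_*)-2n_*\leq2L^{3/4}.
\]
Since $L\geq\delta^{-4}$ and $\delta$ is small, \eqref{eq:many} then gives
\begin{equation}\label{eq:fluct}
c\,\PP[\mathcal B]\leq\PP[\mathcal B,\ n_*\geq c_2L]+C\sqrt\delta,\qquad c_2:=c_0c_1/6.
\end{equation}

The number $n_*$ is $\mathcal G$-measurable. Given $\mathcal G$, each index counted by $n_*$ contributes to $\Sigma$ an independent term with two values more than $\log(1+c_0)$ apart, each taken with probability at least $c$. On the event $\{n_*\geq c_2L\}$, the Kolmogorov--Rogozin inequality gives
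\[
\PP\left[|\Sigma+\gamma-\ell|\leq1+\delta^{1/8}\sqrt L\ \middle|\ \mathcal G\right]\leq C\delta^{1/8}.
\]
By \eqref{eq:approx}, $\PP[|\varepsilon|>\delta^{1/8}\sqrt L]\leq C\delta^{1/8}$. So the right side of \eqref{eq:fluct} is at most $C\delta^{1/8}$, as required.
\end{proof}

\section{Additional Proofs}\label{sec:add}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
We first show that, if $c_0$ is small enough, then $\|KF-q\|_{L^1(\pi)}\geq c_0$ whenever $\|q-1\|_\infty\geq\alpha/8$ and $F$ is a probability density with respect to $\pi'$ supported on $T_q$.

Suppose not. Letting $c_0\to0$ and passing to a subsequence, we obtain a density $F$ such that $q:=KF$ is nonconstant, but is constant on $S_b$ for every $b$ in the support of $F$. Let $S$ be the set on which $q$ attains its maximum. For $b$ in the support of $F$, the set $S_b$ is either contained in $S$ or disjoint from it. Let $F'$ be the restriction of $F$ to those $b$ with $S_b\subseteq S$. Then $KF'=(\max q)\one_S$, so $K$ is flat, a contradiction.

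If $T_q$ is empty, take $\xi=0$. Otherwise, we have shown that
\[
\min_F\ \max_{\|\xi\|_\infty\leq1}\langle KF-q,\xi\rangle\geq c_0,
\]
where $F$ ranges over the densities supported on $T_q$. The minimax theorem provides a single $\xi$ that works for all such $F$. Taking $F=\one_{\{b\}}/\pi'(b)$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:sharp}
If the rows of $K$ are not all equal, then $\liminf_{N\to\infty}\Theta_N(\eta)\geq c/\sqrt{\log\eta}$ for all $\eta\geq e$.
\end{lemma}

\begin{proof}
Choose $\phi$ with $\int\phi\,d\pi'=0$ and $\|K\phi\|_{L^2(\pi)}=1$. Put $s:=\sqrt{2\log\eta}$ and
\[
f(y):=\prod_{i=1}^N\left(1+\frac{s\,\phi(y_i)}{\sqrt N}\right).
\]
This function has integral $1$ and is nonnegative for large $N$. By the central limit theorem, the law of $\log K^{\otimes N}f$ under $\mu$ converges to that of $s\Gamma-s^2/2$, where $\Gamma$ is a standard Gaussian variable. Hence
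\[
\eta\,\mu\left(K^{\otimes N}f>\eta\right)\to e^{s^2/2}\,\PP[\Gamma>s]\geq c/s.\qedhere
\]
\end{proof}

\end{document}
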